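# Global Flow and Universal Crossover at the Spin Reduction Transition in Random Heisenberg Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The domain-wall renormalization group for random spin-$S$ Heisenberg antiferromagnetic chains is analyzed globally. For every $S$, and for coupling distributions that need not be close to any fixed point, the flow is proved to end either in a Griffiths phase or at a permutation-symmetric infinite randomness fixed point. An undimerized spin-$\frac32$ chain therefore has exactly three possible fates: two random singlet phases and a single critical fixed point. The whole crossover from criticality into either phase is governed by one ordinary differential equation. This determines the scaling function of the susceptibility, a universal relation among the fractions of effective spins, and a universal amplitude ratio of 5.

---

Quenched randomness can completely reorganize the ground state of a quantum magnet, and in one dimension the outcome can often be found exactly. The standard example is the Heisenberg chain

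$$\mathcal H=\sum_i J_i\,{\bf S}_i\cdot{\bf S}_{i+1}\tag{1}$$

with random $J_i>0$. For spin $\frac12$, repeated decimation of the strongest bond [1] leads to the *random singlet* (RS) phase. When the energy scale has been lowered from $\Omega_I$ to $\Omega$, the density of active spins is $\rho\sim\Gamma^{-1/\psi}$, with $\Gamma=\ln(\Omega_I/\Omega)$ and $\psi=\frac12$. This phase is well understood because Fisher solved the renormalization group (RG) flow both at and away from its *infinite randomness fixed point* [2].

For higher spin, several such fixed points compete. The spin-1 chain has a transition from a gapless Haldane phase to an RS phase [3,4]. For spin $\frac32$, Refael, Kehrein and Fisher (RKF) found numerically a *spin reduction transition* between two RS phases, RS$_{3/2}$ and RS$_{1/2}$, with effective spins $\frac32$ and $\frac12$ [5]. They measured $1/\psi=3.85\pm0.15$ at the transition, and wrote a scaling form for the susceptibility whose scaling function was left undetermined.

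Damle and Huse explained both transitions with an RG for domain walls [6]. It has fixed points $\mathcal P_M$, at which $M$ kinds of valence bond order are equally likely and $\psi=1/M$. They identified the spin reduction transition with $\mathcal P_4$ and found its relevant eigenvalue, $\lambda=(\sqrt{17}-1)/2$. Recent tensor network calculations by Lin, Chen and Lin support this identification [7].

For three or more competing orders, the existing theory is local. It consists of particular fixed points, the flows near them, and the Griffiths phases [3,4,6,8]. The stability analysis of Ref. [6] is linear and leaves aside changes in the shape of the coupling distributions. To our knowledge, other fixed points, limit cycles and intermediate phases have not been excluded, and the nonlinear crossover has not been found. In this paper we classify the trajectories of the domain-wall RG for all spins and derive the crossover at the spin reduction transition.

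We first recall the RG of Ref. [6]. The chain is a sequence of domains of types $a=0,\dots,2S$, where $a$ counts the valence bonds on even links. A wall between types $a$ and $b$ carries spin $|a-b|/2$. The two walls of a domain interact with a coupling $J$, and $\beta=\ln(\Omega/|J|)$ has a distribution $P_a(\beta,\Gamma)$. A domain is decimated when its $\beta$ reaches zero, which happens at the rate $p_a=P_a(0,\Gamma)$. If its two neighbors have the same type, they merge and their $\beta$'s add. Otherwise they keep their couplings and share a new wall.

The types form a Markov chain. Let $n_{ab}=n_{ba}$ be the density of walls with $a$ on the left and $b$ on the right, with $n_{aa}=0$. Put $n_a=\sum_bn_{ab}$ and $\rho=\sum_an_a$. With a dot denoting $d/d\Gamma$, the flow equations are

$$\dot n_{ab}=-(p_a+p_b)n_{ab}+\sum_c\frac{n_{ac}\,p_c\,n_{cb}}{n_c}\qquad(a\ne b),\tag{2}$$

$$\partial_\Gamma P_a=\partial_\beta P_a+p_aP_a+V_a(P_a*P_a-P_a),\qquad V_a=\sum_c\frac{n_{ac}^2\,p_c}{n_an_c},\tag{3}$$

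where $*$ denotes convolution. The transfer matrix of Ref. [6] is $n_{ab}/\sqrt{n_an_b}$. These equations drop the prefactors of order one in the decimation rules, as is appropriate for broad distributions. All of our results are statements about Eqs. (2) and (3).

We allow any initial densities for which the $N\ge2$ types that are present are connected through nonzero $n_{ab}$. We allow any continuous initial distributions whose *hazard rate* is bounded:

$$0<h_-\le h_a(\beta)\equiv\frac{P_a(\beta)}{G_a(\beta)}\le h_+<\infty,\qquad G_a(\beta)=\int_\beta^\infty P_a .\tag{4}$$

Power-law distributions of $J$ have constant $h_a$. Condition (4) also holds for such a power law multiplied by any positive continuous function on $[0,\Omega_I]$, and the distributions that obey it are dense among all distributions. When the initial data depend continuously on a parameter $\delta$, we take $h_\pm$ to be independent of $\delta$. We will show the following.

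**(i)** Every trajectory selects a nonempty set of $M$ *surviving* types. If $M=1$, then $\rho$ lies between two positive powers of $\Omega$, as in a Griffiths phase. If $M\ge2$, the trajectory converges to $\mathcal P_M$: for survivors $a\ne b$,

$$\Gamma h_a(\beta,\Gamma)\to M-1,\qquad \frac{n_{ab}}{\rho}\to\frac1{M(M-1)},\qquad \Gamma^M\rho\to A,\tag{5}$$

with $0<A<\infty$. The first limit is uniform in $\beta$.

**(ii)** An undimerized spin-$\frac32$ chain flows to RS$_{3/2}$, to RS$_{1/2}$ or to $\mathcal P_4$. Both RS phases are open sets of initial data. Every continuous path from one to the other contains a point $\delta_c$ that flows to $\mathcal P_4$.

**(iii)** As $\delta\to\delta_c$ within either phase, a crossover scale $\Gamma_\times$ diverges. At fixed $x=\pm(\Gamma/\Gamma_\times)^\lambda$, with the upper sign in RS$_{3/2}$, the scaled density and the composition of the active spins tend to universal functions of $x$. They are given by Eqs. (19) and (21) below, in terms of the odd solution $F(x)=x+O(x^3)$ of

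$$w=F+\lambda x\frac{dF}{dx},\qquad \lambda x\frac{dw}{dx}=\frac{4F\,(1-w^2)}{1-F^2}.\tag{6}$$

For power-law distributions the critical data form a hypersurface. On a smooth path that crosses it transversally, $x\simeq g(\delta-\delta_c)\Gamma^\lambda$, with the same $g$ on both sides.

To establish these claims, we begin with a maximum principle for the hazard rate. Define $v_a$ by $\dot v_a=-V_av_a$ and $v_a(0)=1$. The tail integral of $P*P$ is $G+P*G$. It then follows from Eq. (3) that $G_a$ and $P_a/v_a$ obey the *same linear equation*,

$$\partial_\Gamma q=\partial_\beta q+p_aq+V_a\,P_a*q .\tag{7}$$

Integrating along the lines of constant $\beta+\Gamma$ and iterating shows that Eq. (7) preserves positivity. We apply this to linear combinations of the two solutions. The result is that

$$\phi_a(\beta,\Gamma)=h_a(\beta,\Gamma)/v_a(\Gamma)$$

has a nonincreasing supremum and a nondecreasing infimum over $\beta$. In particular,

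$$\kappa_a(\Gamma)\equiv p_a/v_a=\phi_a(0,\Gamma)\in[h_-,h_+].\tag{8}$$

The same iteration, applied to Eqs. (2) and (3), gives a unique local solution that depends continuously on the initial data. The bounds $P_a\le h_+$ and $V_a\le h_+$, together with $\dot n_a=-(p_a+V_a)n_a$, extend it to all $\Gamma$.

We next solve Eq. (2) by *thinning* the initial sequence of domains. Choose any $z^0_a\ge n_a(0)$. Define a reversible Markov matrix by $Q^0_{ab}=n_{ab}(0)/z_a^0$ for $a\neq b$ and $Q^0_{aa}=1-n_a(0)/z^0_a$. The simplest choice is $z_a^0=n_a(0)$; a larger value just cuts each domain into pieces.

Retain each piece of type $a$ independently with probability $\zeta_a$. By the standard formula for a Markov chain watched on a subset [9], the retained pieces have densities $z_a=z_a^0\zeta_a$ and transition matrix

$$Q=\left[1-Q^0(1-\zeta)\right]^{-1}Q^0\zeta ,\tag{9}$$

where $\zeta$ is a diagonal matrix. The matrix $z_aQ_{ab}$ is symmetric.

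Now let $\dot\zeta_a=-\gamma_a\zeta_a$, with $\zeta_a(0)=1$ and $\gamma_a=p_a/(1-Q_{aa})$. Differentiating Eq. (9) gives $\dot Q=Q\gamma Q-Q\gamma$. For $a\ne b$, separating the terms with intermediate index $a$ or $b$ yields

$$\frac{d}{d\Gamma}(z_aQ_{ab})=-(p_a+p_b)z_aQ_{ab}+\sum_{c\ne a,b}(z_aQ_{ac})\frac{p_c}{z_c(1-Q_{cc})}(z_cQ_{cb}).$$

This is Eq. (2), so $n_{ab}=z_aQ_{ab}$ at every scale.

The diagonal elements of the equation for $Q$ give

$$\frac{d}{d\Gamma}\ln(1-Q_{aa})=-V_a+\gamma_aQ_{aa},\qquad V_a=\sum_{c\ne a}\frac{Q_{ac}\gamma_cQ_{ca}}{1-Q_{aa}}.\tag{10}$$

In terms of the *widths* $\theta_a=(1-Q_{aa})/v_a$, we have $\gamma_a=\kappa_a/\theta_a$, and the flow becomes

$$\frac{d\ln\zeta_a}{d\Gamma}=-\frac{\kappa_a}{\theta_a},\qquad \frac{d\theta_a}{d\Gamma}=\kappa_aQ_{aa}(\zeta).\tag{11}$$

No approximation has been made. The shapes of the distributions enter only through the bounded factors $\kappa_a$.

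Equation (11) has a first integral. The determinant $D=\det[1-Q^0(1-\zeta)]$ satisfies $\partial\ln D/\partial\ln\zeta_a=Q_{aa}$, and therefore

$$D\prod_a\theta_a=\text{const}.\tag{12}$$

For power-law distributions the $\kappa_a$ are constant and can be absorbed into the $\theta_a$. The RG is then a *Hamiltonian* flow, with Hamiltonian $\ln D+\sum_a\ln\theta_a$.

By Eq. (11), each $\theta_a$ is nondecreasing and grows at most linearly. Each $\zeta_a$ thus stays positive and tends to zero at least as fast as a power of $\Gamma$. Put $Z=\sum_az_a$ and $\pi_a=z_a/Z$.

Since $Q^0$ is irreducible, the adjugate of $1-Q^0$ has elements $Kz^0_b$ with $K>0$. Expanding the determinant gives $D=KZ+O(Z^2)$. Cramer's rule in Eq. (9), together with Eq. (12), then gives

$$Q_{ab}=\pi_b\,[1+O(Z)],\qquad Z=\frac{B\,[1+O(Z)]}{\prod_a\theta_a},\tag{13}$$

where $B>0$ is a constant. The initial correlations between types are thus forgotten.

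We now decide which types survive. Below, $c$ and $C$ denote positive constants that depend only on $h_\pm$ and the initial data, locally uniformly in $\delta$. We write $f\asymp g$ for $cg\le f\le Cg$. For $\Gamma$ beyond a fixed scale $\Gamma_*$, Eqs. (8), (11) and (13) give

$$\dot\theta_a\asymp\pi_a,\qquad \gamma_a\asymp1/\theta_a,\qquad \theta_a\le C\Gamma .$$

First, $Z$ cannot drop abruptly. For $\Gamma\geq4\Gamma_*$, some type $b$ has $\int_{\Gamma/4}^{\Gamma/2}\pi_b\,d\Gamma'\ge\Gamma/4N$. Once half of this integral has accumulated, $\theta_b\ge c\Gamma$. The other half guarantees a later scale $\Gamma'\le\Gamma/2$ at which $\pi_b\ge1/2N$. From then on $\gamma_b\le C/\Gamma$. Since $Z$ decreases,

$$Z(2\Gamma)\ge z_b(2\Gamma)\ge c\,z_b(\Gamma')\ge c\,Z(\Gamma/2).\tag{14}$$

Suppose now that $\theta_a(\Gamma)\le\epsilon\Gamma$ at one such $\Gamma$. Then $\gamma_a\ge c/\epsilon\Gamma$ throughout $[\Gamma/2,\Gamma]$, so $z_a(\Gamma)\le e^{-c/\epsilon}Z(\Gamma/2)$. By Eq. (14), $\pi_a\le Ce^{-c/\epsilon}$ on $[\Gamma,2\Gamma]$, and hence

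$$\theta_a(2\Gamma)-\theta_a(\Gamma)\le C\Gamma e^{-c/\epsilon}.$$

For all $\epsilon$ up to some $\epsilon_0>0$, the right side is at most $\epsilon\Gamma/2$. The supposition then holds at $2\Gamma$ with $\epsilon$ replaced by $3\epsilon/4$. Iterating and summing the increments, we obtain an *extinction criterion*:

$$\theta_a(\Gamma)\le\epsilon\Gamma,\quad\epsilon\le\epsilon_0\quad\Longrightarrow\quad\theta_a(\infty)-\theta_a(\Gamma)\le C\Gamma e^{-c/\epsilon}.\tag{15}$$

A type that meets the criterion has bounded width, so $z_a$ decays exponentially in $\Gamma$. So does $\pi_a$, because $Z\ge c\Gamma^{-N}$ by Eq. (13). The other types are the survivors, and they have $\theta_a\asymp\Gamma$. There is at least one, since $\sum_a\dot\theta_a\ge c$.

If there is exactly one survivor, every wall borders a dying type and $\rho$ decays exponentially. Since also $\dot\rho\ge-2h_+\rho$, this proves (i) for $M=1$.

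Now let $M\ge2$. For a small fixed $\eta$, the width of a survivor grows by at least $c\Gamma$ between $\eta\Gamma$ and $\Gamma$. Its weight $\pi_a$ therefore exceeds a positive constant somewhere in that interval. There $\gamma_a\le C/\Gamma$ and $Z$ decreases, so $\pi_a(\Gamma)\ge c$ as well. With two or more survivors this implies $1-Q_{aa}\ge c$. Equation (10) then gives, for every survivor and all $\beta$,

$$v_a\asymp V_a\asymp h_a\asymp1/\Gamma .\tag{16}$$

These bounds force the distributions to become exponential in $\beta$. The argument is a version of Doeblin's minorization for Markov processes [9]. We drop the index $a$, and measure $\beta$ and $\Gamma$ in units of an arbitrary large scale. For $1\le\Gamma\le3$ and $0\le\beta'\le1\le\beta$, Eq. (16) implies

$$c_1\le k(\beta,\beta')\equiv V\,\frac{P(\beta-\beta')\,G(\beta')}{G(\beta)}\le C_1 .$$

Let $\phi^\pm$ be the supremum and infimum of $\phi$ at $\Gamma=1$, and put $\omega=\phi^+-\phi^-$. The functions $P/v-\phi^-G$ and $\phi^+G-P/v$ are nonnegative solutions of Eq. (7) whose sum is $\omega G$. For one of them, call it $q$, the quantity $I(\Gamma)=\int_0^1(q/G)\,d\beta$ satisfies $\int_1^2I\,d\Gamma\ge\omega/2$.

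Define $\mu$ by $\dot\mu=c_1I-C_1\mu$ and $\mu(1)=0$. Then $\mu\ge c\omega$ for $2\le\Gamma\le3$. For $\beta\ge1$, the function $r=q-\mu G$ obeys

$$(\partial_\Gamma-\partial_\beta-p)\,r-V\!\int_1^\beta\!P(\beta-\beta')\,r(\beta')\,d\beta'=G(\beta)\left[\int_0^1k\left(\frac qG-\mu\right)d\beta'-\dot\mu\right]\ge0 .$$

The left side involves only $\beta\ge1$ and preserves positivity, so $q\ge\mu G$ in that region. For $\beta\le1$, Eq. (7) gives $q(\beta,3)\ge q(\beta+1,2)\ge c\omega$. Thus $q/G\ge c\omega$ for all $\beta$ at $\Gamma=3$.

The range of $\phi$ therefore shrinks by a fixed factor each time $\Gamma$ triples, and $\phi_a$ converges to a constant, uniformly in $\beta$. Multiplying $v_a$ by a constant leaves Eq. (11) unchanged in form, so we may take this limit to be 1. In particular, $\kappa_a\to1$.

It remains to show that the survivors become equivalent. Let $u_a=\theta_a/\Gamma$, and let a prime denote $d/d\ln\Gamma$. Up to terms that vanish as $\Gamma\to\infty$,

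$$u_a'=\pi_a-u_a,\qquad(\ln\pi_a)'=\sum_b\frac{\pi_b}{u_b}-\frac1{u_a},\tag{17}$$

where the sum runs over survivors. All of these variables are bounded above and away from zero.

Fix two survivors, set $y=\ln(\pi_a/\pi_b)$, and choose a sequence of scales along which $y$ tends to its upper limit $Y$. Along a subsequence, the trajectory shifted in $\ln\Gamma$ converges to an exact solution of Eq. (17) on which $y$ attains the maximum $Y$. At that maximum $y'=1/u_b-1/u_a=0$, and consequently

$$y''=(\pi_a-\pi_b)/u_a^2\le0 .$$

Hence $Y\le0$. Exchanging $a$ and $b$ shows that $y\to0$, so $\pi_a\to1/M$ and $\theta_a/\Gamma\to1/M$. It follows that $\Gamma v_a\to M-1$. The widths of the dying types converge, so Eq. (13) gives $Z\sim\Gamma^{-M}$ with a finite positive amplitude. This proves Eq. (5) and completes (i).

We turn to the undimerized spin-$\frac32$ chain, whose data are symmetric under $a\to3-a$. The survivors must be the outer types $\{0,3\}$, the inner types $\{1,2\}$, or all four. These cases are RS$_{3/2}$, RS$_{1/2}$ and $\mathcal P_4$.

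A dying type meets the criterion (15) strictly at a finite scale, so it also dies for all nearby initial data. Both RS phases are therefore open. An interval cannot be split into two disjoint nonempty open sets, and (ii) follows.

The same reasoning applies to any $S$: a small perturbation can remove survivors but cannot add them. A point on the boundary of two different undimerized RS phases must thus have $M\ge4$.

To find the crossover, we first consider *uncorrelated* power-law data, for which $Q^0_{ab}=\pi_b$. Then $Q_{ab}=\pi_b$ exactly at all scales, and we may set $\kappa_a=1$. Choose the origin of $\Gamma$ so that $\sum_a\theta_a=\Gamma$. For the outer ($O$) and inner ($I$) types, write

$$\theta_{O,I}=\frac{\Gamma\pm X}{4},\qquad \pi_{O,I}=\frac{1\pm w}{4},\qquad y=\ln\frac{\pi_O}{\pi_I}.$$

Equation (11) reduces to

$$\dot X=w=\tanh\frac y2,\qquad \dot y=\frac{8X}{\Gamma^2-X^2}.\tag{18}$$

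If $X$ and $y$ have the same sign, both grow in magnitude. By (ii), positive values lead to RS$_{3/2}$ and negative values to RS$_{1/2}$, so both phases do occur. Moreover, both right sides of Eq. (18) are strictly increasing functions. For the differences between two distinct solutions, the product $\Delta X\,\Delta y$ therefore increases strictly with $\Gamma$.

In the variables $(X/\Gamma,w)$, Eq. (18) is autonomous in $\ln\Gamma$. It has a saddle at the origin, whose eigenvalues $\lambda$ and $-1-\lambda$ solve $\lambda(\lambda+1)=4$. Its unstable manifold is $X=\Gamma F(x)$ with $x\propto\Gamma^\lambda$, and substitution gives Eq. (6). Expanding,

$$F=x-\frac{2(4+\lambda)}{16-3\lambda}\,x^3+\dots,$$

and both $F$ and $w$ tend to $\pm1$ as $x\to\pm\infty$. As a check, for two types the factor 4 in Eq. (6) becomes 2 and $\lambda=1$. The solution is then $F=\coth3x-1/(3x)$, which reproduces Fisher's off-critical flow [2].

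We now show that this one trajectory describes *every* nearly critical chain obeying Eq. (4). Normalize the $v_a$ so that $\kappa_a\to1$ at $\delta_c$. Choose a large scale $\Gamma_1$ beyond which the critical trajectory has $|y|<1$. For nearby $\delta$, let $\Gamma_\delta$ be the first scale after $\Gamma_1$ at which $|y|=1$. It is finite in either phase, and by continuity it diverges as $\delta\to\delta_c$.

Between $\Gamma_1$ and $\Gamma_\delta$ all four $\pi_a$ are bounded below, so Eq. (16) holds uniformly in $\delta$. At a sufficiently large fixed scale, the range of each $\phi_a$ is then as narrow as we please. By continuity in $\delta$, it also lies close to 1. The maximum principle keeps it there at all later scales. Thus $\kappa_a\to1$ uniformly for $\Gamma\ge c\Gamma_\delta$ as $\delta\to\delta_c$.

Rescale $\Gamma$ and the $\theta_a$ by $\Gamma_\delta$. The functions $X=2(\theta_O-\theta_I)$ and $y$ have bounded derivatives on compact intervals of $\Gamma>0$, so they converge along subsequences. By Eqs. (11) and (13), any limit solves Eq. (18), with

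$$X(0)=0,\qquad |y|\le1\ \text{ for }\Gamma\le1,\qquad y(1)=\pm1 .$$

For each sign there is only one such solution. Indeed, for two of them $\Delta X\,\Delta y$ would vanish both as $\Gamma\to0$ and at $\Gamma=1$, which contradicts its strict increase. The suitably rescaled unstable manifold is such a solution, so it is the limit, with $\Gamma_\times$ a universal multiple of $\Gamma_\delta$. The limit meets the criterion (15) at a finite rescaled scale, so the sign of $x$ gives the phase. This proves the first part of (iii).

For power-law distributions, the RG is a finite-dimensional analytic flow in $\ln\Gamma$. At $\mathcal P_4$ its eigenvalues are $\lambda$, $-1$, $-1-\lambda$ and $-4$ [6], and one unstable direction is compatible with $a\to3-a$. By (i), the critical data are exactly the stable manifold.

Take local coordinates $(\xi,\sigma)$ in which the stable manifold is $\xi=0$, and the unstable manifold is $\sigma=0$ with $\xi=x$. Then $\xi'=\xi\,[\lambda+O(|\sigma|)]$, while $\sigma$ decays exponentially in $\ln\Gamma$. As $\delta\to\delta_c$, the integral of the correction term tends to its value on the critical trajectory, from either side. On a transversal path $\xi$ is initially linear in $\delta-\delta_c$, so $x\simeq g(\delta-\delta_c)\Gamma^\lambda$. This completes (iii), and confirms the exponent $\nu=4/\lambda$ of Ref. [6] for the nonlinear flow.

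The low-temperature properties now follow from $n_{ab}\simeq Z\pi_a\pi_b$. Walls of spin $\frac32$, $1$ and $\frac12$ have densities $2Z\pi_O^2$, $4Z\pi_O\pi_I$ and $Z(2\pi_I^2+4\pi_O\pi_I)$. Their fractions are

$$f_{3/2}=\frac{(1+w)^2}{2(3-w^2)},\qquad f_1=\frac{1-w^2}{3-w^2},\qquad f_{1/2}=\frac{(1-w)(3+w)}{2(3-w^2)}.\tag{19}$$

Eliminating $w$ gives a relation with no free parameter,

$$f_1^2=4f_{3/2}\,(f_{1/2}-f_1).\tag{20}$$

By Eq. (13), it holds up to corrections of order $\rho$, whether or not the chain is critical.

At $w=0$ we recover the values $(f_{1/2},f_1,f_{3/2})=(\frac12,\frac13,\frac16)$ of Ref. [6]. RKF measured $(0.54,0.33,0.13)$, with errors of $\pm0.02$ [5]. With the single choice $w=-0.12$, Eq. (19) gives $(0.540,0.330,0.130)$. Within those errors, their data are what one expects of a chain slightly on the weak-randomness side of the fixed point. In particular, Eq. (19) explains why $f_1$ stays near $\frac13$ while the other two fractions shift.

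At temperature $T$, the active spins at $\Gamma=\ln(\Omega_I/T)$ are essentially free [2,5], so $\chi=\rho\sum_sf_s\,s(s+1)/3T$. Equation (13) gives $Z\propto(\Gamma^2-X^2)^{-2}$, and we obtain

$$\rho\simeq\frac{A}{\Gamma^4}\,\frac{1-w^2/3}{(1-F^2)^2},\qquad \chi\simeq\frac{5A}{9T\,\Gamma^4}\,\mathcal N(x),\qquad \mathcal N=\frac{1+\frac35w-\frac1{10}w^2}{(1-F^2)^2}.\tag{21}$$

Here $A$ is the amplitude of the density at $\delta_c$, and $\mathcal N$ is the scaling function introduced by RKF. Near criticality $\mathcal N=1+\frac35(1+\lambda)x+\dots$, and $\mathcal N>1$ for all $x>0$. The dip in the susceptibility at fixed low temperature is therefore displaced to the *weak-randomness* side of the transition.

In either phase, $\chi\simeq\mathcal X(\delta)/T\Gamma^2$ as $T\to0$. Equation (15) bounds the late growth of the dying width uniformly in $\delta$. Its final value, divided by $\Gamma_\times$, thus tends to a universal number as $\delta\to\delta_c$. This number is the same in both phases because $F$ is odd.

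Equation (13) then gives $\mathcal X\propto s(s+1)/\Gamma_\times^2$, with a common prefactor and with $s=\frac32$ or $\frac12$. At equal $\Gamma_\times$, and so at equal $|\delta-\delta_c|$ on the transversal paths of (iii),

$$\frac{\mathcal X_{\mathrm{RS}_{3/2}}}{\mathcal X_{\mathrm{RS}_{1/2}}}\;\longrightarrow\;5 .\tag{22}$$

The dependence on $\delta$ is logarithmically slow to develop in an experiment. Equation (20) should be easier to test, since it does not require locating $\delta_c$.

Some questions remain open. We have not derived Eqs. (2) and (3) from the Hamiltonian (1), and the nonuniversal $\delta_c$ depends on the early stages of the RG, which they do not describe. We have proved that the critical data form a hypersurface, and that $x$ is linear in $\delta-\delta_c$, only for power-law distributions. Finally, Eq. (4) excludes a sharp lower cutoff on $J$, which we expect to be harmless, and it excludes heavy tails in $\beta$. Some restriction on the tails is necessary, since sufficiently heavy ones change the exponents even for two types [10]. It would be interesting to find the weakest condition under which the classification still holds.

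---

[1] S.-k. Ma, C. Dasgupta and C.-k. Hu, Phys. Rev. Lett. **43**, 1434 (1979).

[2] D. S. Fisher, Phys. Rev. B **50**, 3799 (1994); **51**, 6411 (1995).

[3] R. A. Hyman and K. Yang, Phys. Rev. Lett. **78**, 1783 (1997).

[4] C. Monthus, O. Golinelli and Th. Jolicoeur, Phys. Rev. Lett. **79**, 3254 (1997); Phys. Rev. B **58**, 805 (1998).

[5] G. Refael, S. Kehrein and D. S. Fisher, Phys. Rev. B **66**, 060402(R) (2002); arXiv:cond-mat/0111295.

[6] K. Damle and D. A. Huse, Phys. Rev. Lett. **89**, 277203 (2002).

[7] Y.-T. Lin, P. Chen and Y.-C. Lin, arXiv:2610.24994 (2026).

[8] K. Damle, Phys. Rev. B **66**, 104425 (2002).

[9] For watched chains, see J. G. Kemeny, J. L. Snell and A. W. Knapp, *Denumerable Markov Chains* (Springer, 1976). For minorization, see S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability* (Springer, 1993).

[10] D. Karevski, Y.-C. Lin, H. Rieger, N. Kawashima and F. Iglói, Eur. Phys. J. B **20**, 267 (2001).
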